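# Feller's boundary theory for inhomogeneous Markov processes with two-sided jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boundary classifications for Markov processes with jumps in both directions have mostly relied on a hidden translation invariance, as in the case of time-changed Lévy processes. We develop the theory without it. If the downward jump kernel satisfies an uncrossing inequality, which holds for stable-like and log-convex kernels, then there is at most one way to enter continuously from infinity, whatever the drift, the diffusion coefficient and the upward jumps. This gives a necessary and sufficient condition for coming down from infinity and a description of all Feller extensions. For uniformly elliptic jump diffusions with measurable coefficients and light-tailed jumps we prove the same results. We also construct a scale function and a speed measure for which Feller's two integral tests hold in their classical form. The tests are explicit when the local Cramér exponent has bounded variation.

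## 1. Introduction

Feller's theory [10] of a boundary point of a one-dimensional diffusion has three parts. There is at most one way to leave the boundary continuously. Every boundary condition combines this with stickiness and jumps. Two integrals, built from the scale function and the speed measure, decide whether the boundary can be reached and left. All three parts use the fact that a continuous path visits every point between two of its values. With jumps even the first can fail.

The classifications known for jump processes exploit a special structure. Examples are self-similarity [5, 11, 25], driftless equations with stable noise [8] and Laplace duality [14]. Baguley, Döring and Shi [3] treat general time-changes of Lévy processes. They characterise entrance from infinity, and the recurrent extensions that respect a generalised scaling property. Foucart, Li and Zhou [13] need no such structure to study entrance, but exclude negative jumps. For other equations, Lyapunov functions give criteria for explosion and bounds on passage times [21, 22, 23]. When levels can be jumped over on the way down, such bounds do not identify a process started from infinity.

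In this article we allow jumps in both directions and assume no invariance, duality or monotonicity. We prove the first two parts of Feller's theory for two classes of processes. The first is defined by an inequality for the downward jumps alone, and contains the usual heavy-tailed models. The second consists of elliptic jump diffusions with light tails, and for it we also prove the third part.

### 1.1. Organisation of the paper

Section 2 contains the theorems and examples. Section 3 introduces the crossing argument behind uniqueness. Coming down from infinity is treated in Section 4 and general extensions in Section 5. Section 6 proves the integral tests.

## 2. Main results

Let $E\subset[0,\infty)$ be closed and unbounded, and let $\overline E=E\cup\{\infty\}$. Let $(X,\mathbb P_x)$ be a conservative Hunt process on $\overline E$ for which $\infty$ is a trap. A process on $\mathbb R$ fits this setting after stopping it at $0$, and killing can be written as a jump to an isolated trap. Put

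$$\zeta=\inf\{t>0:X_t=\infty\},\qquad T_b=\inf\{t\ge0:X_t\le b\},\qquad U_\lambda f(x)=\mathbb E_x\int_0^\zeta e^{-\lambda t}f(X_t)\,dt .$$

By quasi-left-continuity, paths started in $E$ are bounded on $[0,t]$ for $t<\zeta$. We assume the following regularity in the interior throughout.

**(R)** Each $U_\lambda$, $\lambda>0$, maps $C_b(E)$ into itself. For all $b,\varepsilon>0$,
$$\sup_{x\in E,\,x\le b}\mathbb P_x\Big(\sup_{s\le t}|X_s-x|>\varepsilon\Big)\to0\quad\text{as }t\downarrow0 .$$

**Definition 2.1.** An *entrance measure* is a non-zero measure $\mathbf n$ on càdlàg paths in $\overline E$, absorbed at time $\zeta$, such that

1. $X_0=\infty$ and $\zeta>0$ almost everywhere, and $\mathbf n[1-e^{-\zeta}]<\infty$;
2. for each $t>0$, on $\{t<\zeta\}$ and given the past, $X_{t+\cdot}$ has law $\mathbb P_{X_t}$.

A *Feller extension* is a conservative Feller process $(\overline{\mathbb P}_x)$ on $\overline E$ which, started from $x\in E$ and stopped on hitting $\infty$, has law $\mathbb P_x$.

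Entrance measures include both the law of a process started from infinity and the excursion measure of a reflected process. If $X$ can explode, we call $\infty$ *regular* or *exit* according to whether an entrance measure exists or not. If $X$ cannot explode, the corresponding names are *entrance* and *natural*.

We say that $X$ has *jump kernel* $J$ if $J(x,\cdot)$ is finite outside each neighbourhood of $x$ and

$$\mathbb E_x\sum_{0<t<\zeta}e^{-t}F(X_{t-},X_t)=\int U_1(x,dz)\int_E J(z,dy)F(z,y)$$

for all measurable $F\ge0$ that vanish on the diagonal. Our two classes are as follows.

**(M)** $X$ has a jump kernel $J$, and there are $K,b_0<\infty$ such that for all $x<x'$ in $E$
$$J(x,dy)\,J(x',dy')\le K\,J(x,dy')\,J(x',dy)\quad\text{on }\{b_0<y<y'<x\}.\tag{2.1}$$

This is an inequality of Monge type: two crossing downward jumps can exchange their landing points at a bounded cost. It puts no restriction on the upward jumps or on the motion between jumps.

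**(L)** $X$ has generator $R(x)L$ on $(0,\infty)$ and is absorbed at $0$, where
$$Lf(x)=f''(x)+\mu(x)f'(x)+\int\big(f(x+z)-f(x)-zf'(x)\big)\,\nu(x,dz).$$
Here $\mu$ is bounded and measurable, and $R>0$ is measurable with $R$ and $1/R$ locally bounded. For all $x\in\mathbb R$ and $r>0$ the kernel satisfies $\nu(x,\{|z|>r\})\le\Pi((r,\infty))$, where $\int_0^\infty z^2e^{\lambda z}\,\Pi(dz)<\infty$ for all $\lambda$.

Precisely, we are given a Hunt process $Y$ on $\mathbb R$ that solves the martingale problem for $L$. Then $X$ is $Y$ time-changed by the inverse of $\int_0^\cdot ds/R(Y_s)$. It is sent to $0$ when $Y$ enters $(-\infty,0]$, and to $\infty$ if the clock runs out. We show in Section 6 that (L) implies (R).

### 2.1. Entrance at infinity

**Theorem 2.2 (uniqueness).** *Under (M) or (L), any two entrance measures are proportional.*

Suppose that $X$ does not explode. As in [3], we say that it *comes down from infinity* if it has a Feller extension with $\overline{\mathbb P}_\infty(X_t\in E\text{ for all }t>0)=1$. Consider the conditions

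**(E1)** $\displaystyle\lim_{b\to\infty}\limsup_{x\to\infty}\mathbb P_x(T_b>t)=0$ for all $t>0$;

**(E2)** $\displaystyle\lim_{t\downarrow0}\limsup_{x\to\infty}\mathbb P_x(T_b\le t)=0$ for all $b$.

**Theorem 2.3 (coming down from infinity).** *Assume (M) or (L), and that $X$ does not explode. Then $X$ comes down from infinity if and only if (E1) and (E2) hold. In that case $\mathbb P_x\Rightarrow\overline{\mathbb P}_\infty$ in the Skorokhod topology as $x\to\infty$.*

A process on the whole line may also enter while oscillating between $+\infty$ and $-\infty$, see [8]. In the next theorem only, $E=\mathbb R$ and $\overline E$ is its one-point compactification. Two pairs of distinct real numbers *interlace* if exactly one point of one pair lies between the points of the other.

**Theorem 2.4 (the whole line).** *Suppose that $U_1$ preserves $C_b(\mathbb R)$, and that $X$ has a jump kernel for which the inequality in (2.1) holds wherever $\{x,y\}$ and $\{x',y'\}$ interlace. Up to multiples, there is at most one entrance measure with $X_{0+}=+\infty$ and at most one with $X_{0+}=-\infty$. If some entrance measure charges paths that oscillate between $\pm\infty$ as $t\downarrow0$, then all entrance measures are proportional.*

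### 2.2. Boundary conditions

Fix an entrance measure $\mathbf n$ if there is one, and put $n_\lambda(f)=\mathbf n[\int_0^\zeta e^{-\lambda t}f(X_t)\,dt]$. A *boundary triple* $(p,c,j)\neq0$ consists of numbers $p,c\ge0$ and a measure $j$ on $E$ with $\int U_11\,dj<\infty$. We require $c=0$ if there is no entrance measure. The entries describe stickiness, continuous entrance and jumping in. Define

$$\pi_\lambda=p\,\delta_\infty+c\,n_\lambda+jU_\lambda,\qquad 
\overline U_\lambda f(x)=U_\lambda f(x)+\big(1-\lambda U_\lambda1(x)\big)\frac{\pi_\lambda(f)}{\lambda\pi_\lambda(1)},\tag{2.2}$$

with the convention $U_\lambda f(\infty)=0$.

**Theorem 2.5 (all Feller extensions).** *Assume (M) or (L).*

1. *Every Feller extension has resolvent (2.2) for a boundary triple, which is unique up to a common factor.*
2. *If $U_11(x)\to0$ as $x\to\infty$, then a triple defines a Feller extension if and only if $p>0$, $c>0$ or $j(E)=\infty$.*
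3. *Otherwise there is at most one Feller extension.*

### 2.3. Feller's tests

Assume (L). We define a scale function through the gambler's ruin problem, and a speed measure from it. For $y\ge1$ put

$$S(y)=\frac1{\mathbb P_1(X\text{ reaches }[y,\infty))},\qquad \Delta S(y)=S(y+1)-S(y),\qquad m(dy)=\frac{dy}{R(y)\,\Delta S(y)} .$$

Feller's integrals are

$$\Sigma=\int_1^\infty\big(S(\infty)-S(y)\big)\,m(dy),\qquad N=\int_1^\infty S(y)\,m(dy).$$

**Theorem 2.6 (Feller's tests).** *Under (L), the Green measure satisfies, for $x,y\ge1$,*
$$\mathbb E_x\int_0^{\zeta}\mathbf 1\{X_t\in dy\}\,dt\;\asymp\;S(x\wedge y)\Big(1-\frac{S(x\vee y)}{S(\infty)}\Big)m(dy),\tag{2.3}$$
*with constants that depend only on $\|\mu\|_\infty$ and $\Pi$. The type of $\infty$ is given by the following table.*

| | $N<\infty$ | $N=\infty$ |
|---|---|---|
| $\Sigma<\infty$ | regular | exit |
| $\Sigma=\infty$ | entrance | natural |

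*If $\Sigma<\infty$, then $U_11(x)\to0$, so part 2 of Theorem 2.5 applies. In the entrance case $X$ comes down from infinity. Whenever $N<\infty$,*
$$\mathbb P_x(\,\cdot\mid T_0<\infty)\Rightarrow\mathbf n(\,\cdot\mid T_0<\infty)\quad\text{as }x\to\infty .$$

An approximate solution of $L\varphi=0$ is enough to evaluate the tests. Define the *local Cramér exponent* $\theta(x)$ as the non-zero root of

$$\theta^2-\mu(x)\theta+\int(e^{-\theta z}-1+\theta z)\,\nu(x,dz)=0,$$

with $\theta(x)=0$ if $\mu(x)=0$.

**Theorem 2.7 (explicit tests).** *Assume (L). Let $\varphi(0)=0$ and $\varphi'(x)=\exp\int_0^x\vartheta$ with $\vartheta$ bounded and measurable. Suppose that either*

* $\int_0^\infty|L\varphi|/\varphi'\,dx<\infty$*, or*
* $\vartheta=-\theta$ *and $\theta$ has bounded variation near $\infty$.*

*Then $S\asymp\varphi$ and $\Delta S\asymp\varphi'$ on $[1,\infty)$, and*
$$\Sigma<\infty\iff\int_1^\infty\frac{\varphi(\infty)-\varphi(y)}{R(y)\varphi'(y)}\,dy<\infty,\qquad N<\infty\iff\int_1^\infty\frac{\varphi(y)}{R(y)\varphi'(y)}\,dy<\infty .$$

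When $\nu=0$, the choice $\vartheta=-\theta=-\mu$ gives $L\varphi=0$, and these are Feller's formulas.

### 2.4. Techniques used for the proofs

Under (M), two different ways of entering would be separated by a bounded martingale $u(X_t)$. Paths of the two kinds would start in disjoint sets $A$ and $B$, and the order of the line would force their jumps to cross infinitely often. Exchanging landing points turns each crossing into a jump from $A$ to $B$ and a jump from $B$ to $A$. The quadratic variation of the martingale bounds the expected number of such jumps, which gives a contradiction.

Path switching goes back to Karlin and McGregor [18], see also Fomin [12]. Here it is used only within a first moment, which is why any constant $K$ is allowed. The closest uniqueness results that we know concern Martin boundaries [17, 19]. They assume duality and proceed through boundary Harnack inequalities.

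Under (L), we show that a process which passes a level hits it exactly with probability bounded below. Hitting probabilities are then multiplicative up to constants, as in Ancona's inequality [2]. Related Green function estimates for walks on strips appear in [7]. Local Cramér exponents were used for stationary tails in [6], and the integrability condition in Theorem 2.7 is modelled on Levinson's theorem [20]. Given Theorem 2.2, the proof of Theorem 2.5 follows Itô [15] and Rogers [26].

### 2.5. Examples and connections with previous results

**Example 2.8 (log-convex kernels).** Suppose that $J(x,dy)\asymp a(x)\rho(x-y)\beta(dy)$ for $y<x$, where $\rho$ is log-convex and the function $a$ and the measure $\beta$ are arbitrary. Then (M) holds. Indeed, the lengths $x'-y$ and $x-y'$ have the same sum as $x-y$ and $x'-y'$, and are further apart. This covers stable-like, tempered stable and exponential downward jumps, as well as processes without negative jumps.

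**Example 2.9 (stable jump diffusions with drift).** Consider
$$dX_t=\beta(X_t)\,dt+\sigma(X_t)\,dB_t+\gamma(X_{t-})\,dZ_t,$$
where $Z$ is $\alpha$-stable with jumps in both directions. Then $J(x,dy)\asymp|\gamma(x)|^\alpha|x-y|^{-1-\alpha}dy$. For interlacing pairs, Ptolemy's identity gives $|x-y||x'-y'|\ge|x-y'||x'-y|$. So the kernel conditions of Theorems 2.2–2.5 hold for all coefficients. The classification in [8] concerns $\beta=\sigma=0$.

For a concrete case, take $\alpha\in(1,2)$ and $\sigma=0$, and absorb the process at $0$. Let $\beta,\gamma$ be locally Lipschitz, with $\gamma$ positive and bounded, and let $\beta(x)\le-x^k$ near $\infty$ for some $k>1$. Non-explosion and (R) are standard. For $0<s<k-1$, the generator applied to $-(1+x)^{-s}$ tends to $-\infty$, which gives (E1). Smooth cut-off functions have bounded generator, which gives (E2). Hence $X$ comes down from infinity, although there is in general no comparison principle for this equation.

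**Example 2.10 (time-changed Lévy processes).** Let $\mu$ and $\nu$ in (L) be constant. For $\mu<0$ and $\mu=0$, Theorem 2.7 gives the entrance tests $\int^\infty dy/R(y)<\infty$ and $\int^\infty y\,dy/R(y)<\infty$. For $\mu>0$, the boundary is regular if and only if $\int^\infty e^{\theta y}dy/R(y)<\infty$. These are the tests of [3], and Theorem 2.5 lists the extensions without imposing a scaling property. Note that [3] also treats Lévy processes that satisfy neither (M) nor (L).

We do not claim an integral test under (M) alone. For a time-changed compound Poisson process, (E1) forces $R(x)\to\infty$, and an integral of $1/R$ does not detect this.

**Example 2.11 (mean and variance do not suffice).** Let $\nu$ be constant, $v=1+\frac12\int z^2\nu(dz)$ and $k=\frac1{6v}\int z^3\nu(dz)$. Take $\mu(x)=v/\sqrt x$ for $x\ge1$. Then $\theta$ is monotone on $[1,\infty)$ and $\theta(x)=x^{-1/2}+k/x+O(x^{-3/2})$. Thus $X$ can explode if and only if $\int^\infty\sqrt y\,dy/R(y)<\infty$. The boundary is regular if and only if $\int^\infty y^ke^{2\sqrt y}dy/R(y)<\infty$, so its type can depend on the third moment of the jumps.

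**Example 2.12 (a hypothesis is needed).** Let a chain on $\{0,1,2,\dots\}$ jump from $k\ge2$ to $k-2$ at rate $k^2$ and to $k-1$ at rate $1$. Conditions (R), (E1) and (E2) hold. The parity is unchanged up to $T_b$ with probability at least $1-\sum_{k>b}k^{-2}$. So $\mathbb P_x$ has no limit, and Lemma 4.1 below gives two entrance measures that are not proportional.

## 3. Uniqueness of the entrance measure

### 3.1. Preliminaries

An entrance measure has the strong Markov property at positive stopping times: apply Definition 2.1 at time $t$ and let $t\downarrow0$. Its restriction to an event of the germ $\sigma$-field at time $0$ is zero or an entrance measure. The finite measures $n_\lambda$ satisfy
$$n_\lambda-n_{\lambda'}=(\lambda'-\lambda)\,n_\lambda U_{\lambda'}.\tag{3.1}$$
So $n_1$ determines every $n_\lambda$. By Laplace inversion and right-continuity it determines the one-dimensional marginals, and hence $\mathbf n$.

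Fix a continuous $f:E\to[0,1]$, and put $h=U_11>0$ and $u=U_1f/h$. The function $u$ is continuous.

**Lemma 3.1.** *Under an entrance measure, $u_0=\lim_{t\downarrow0}u(X_t)$ exists almost everywhere, and*
$$n_1(f)=\mathbf n\big[(1-e^{-\zeta})\,u_0\big].\tag{3.2}$$
*If $X$ has jump kernel $J$, then $\Phi(dx,dy)=n_1(dx)J(x,dy)h(y)$ satisfies*
$$\iint(u(x)-u(y))^2\,\Phi(dx,dy)\le n_1(1).\tag{3.3}$$

*Proof.* Mark a time $\mathbf e$ on the path by means of the finite measure
$$Q(d\omega,\mathbf e\in ds)=\mathbf n(d\omega)\,e^{-s}\mathbf 1\{s<\zeta\}\,ds .$$
By the Markov property, the conditional expectation of $f(X_{\mathbf e})$ given the history up to $t\wedge\mathbf e$ is
$$M_t=u(X_t)\mathbf 1\{t<\mathbf e\}+f(X_{\mathbf e})\mathbf 1\{t\ge\mathbf e\},\qquad t>0 .$$
This is a càdlàg martingale with values in $[0,1]$. Backward martingale convergence gives the existence of $u_0$ and (3.2).

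For $F\ge0$ vanishing on the diagonal, the strong Markov property at the jump times gives
$$Q\Big[\sum_{0<t<\mathbf e}F(X_{t-},X_t)\Big]=\mathbf n\Big[\sum_{0<t<\zeta}e^{-t}F(X_{t-},X_t)h(X_t)\Big]=\iint F\,d\Phi .\tag{3.4}$$
Since $u$ is continuous, the jumps of $M$ before $\mathbf e$ are $u(X_t)-u(X_{t-})$. The sum of the squared jumps of $M$ has integral at most the total mass $n_1(1)$ of $Q$. This proves (3.3). ∎

To prove Theorem 2.2 it suffices to show that, for every $f$ and every entrance measure, $u_0$ is almost everywhere constant. Indeed, apply this to $\mathbf n+\mathbf n'$. Then (3.2) gives $n_1(f)/n_1(1)=n_1'(f)/n_1'(1)$ for all $f$, so $\mathbf n$ and $\mathbf n'$ are proportional.

### 3.2. Crossing of paths

The *closed range* of a path is the set of its values and left limits.

**Lemma 3.2.** *Take two càdlàg paths in $E$, each defined on an interval of the form $(0,t_0]$ and tending to $\infty$ at $0$. Suppose that their closed ranges are disjoint. Then, for every $b$, one path has a jump $x\to y$ and the other a jump $x'\to y'$ with $b<y<y'<x<x'$.*

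*Proof.* We may take $b$ larger than both terminal values. A point $w>b$ outside the closed range of a path lies strictly inside one of its downward jumps, namely the jump at the first passage below $w$.

Both paths exceed $b$ on an initial time interval and are bounded afterwards. So we can choose a value $z>b$ of the first path such that no jump of either path leads from above $z$ into $[0,b]$.

Consider all downward jumps of the two paths that contain $z$ in their interior. The second path has at least one. They all occur after some positive time, so only finitely many exceed any given length, and there is a longest one. Call it $x\to y$. Then $y>b$ by the choice of $z$.

The point $x$ lies in the closed range of one path. The other path therefore has a jump $x'\to y'$ with $y'<x<x'$. If $y'\le y$, this jump would contain $z$ and be longer than $x\to y$. Hence $y<y'$. ∎

*Proof of Theorem 2.2 under (M).* Suppose that $u_0$ is not constant. Choose $u_-<u_+$ such that $\{u_0<u_-\}$ and $\{u_0>u_+\}$ both have positive $Q$-measure. Put $A=\{u\le u_-\}$ and $B=\{u\ge u_+\}$. By (3.3), $\Phi(A\times B)$ and $\Phi(B\times A)$ are finite.

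Take two paths under $Q\otimes Q$, each run until its marked time. Count the pairs formed by a jump $x\to y$ of the first and a jump $x'\to y'$ of the second that lie in
$$\mathcal C=\{b_0<y<y'<x<x',\ \ x,y\in A,\ \ x',y'\in B\}.$$
By (3.4) and (2.1), the integral of this count is
$$\begin{aligned}
&\int_{\mathcal C}n_1(dx)\,n_1(dx')\,J(x,dy)J(x',dy')\,h(y)h(y')\\
&\qquad\le K\int_{\mathcal C}n_1(dx)\,n_1(dx')\,J(x,dy')J(x',dy)\,h(y)h(y')\\
&\qquad\le K\,\Phi(A\times B)\,\Phi(B\times A)<\infty .
\end{aligned}\tag{3.5}$$
The same bound holds if the two paths, or the two sets, are exchanged. So almost every pair of paths has only finitely many crossings above $b_0$ between a downward jump within $A$ and a downward jump within $B$.

However, on a set of positive measure the first path has $u_0<u_-$ and the second has $u_0>u_+$. Their initial segments then have closed ranges in $A$ and $B$ respectively. Lemma 3.2 gives infinitely many such crossings, a contradiction. ∎

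*Proof of Theorem 2.4.* Lemma 3.1 is unchanged. Let $D_\pm=\{\limsup_{t\downarrow0}\pm X_t=+\infty\}$. We claim that $u_0$ is constant on $D_+$. Otherwise restrict $\mathbf n$ to $D_+$ and choose $A$ and $B$ as above. The bound (3.5) now covers all interlacing pairs of jumps, in either direction. It is therefore enough to find such a pair before any time $\varepsilon>0$, for any two paths in $D_+$ that stay in $A$ and $B$ during $(0,\varepsilon]$.

Choose $a<c<a'<c'$, where $a,a'$ are values of the first path and $c,c'$ are values of the second on $(0,\varepsilon]$. The path segments that join these values have disjoint compact closed ranges, at distance $d>0$ say. Replace each segment by a finite chain in its closed range, with the same endpoints, in which every step is a jump of the path or is shorter than $d$.

Modulo $2$, the indicator that $\{v,v'\}$ and $\{w,w'\}$ interlace equals
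$$\mathbf 1\{v<w\}+\mathbf 1\{v'<w\}+\mathbf 1\{v<w'\}+\mathbf 1\{v'<w'\}.$$
This expression telescopes along both chains. The endpoints interlace, so an odd number of pairs of steps interlace. A step shorter than $d$ interlaces with no step of the other chain. Hence two jumps interlace, which proves the claim.

Thus all entrance measures carried by $D_+$ are proportional, and the same holds for $D_-$. Every entrance measure is the sum of its restrictions to $D_+$ and $D_-\setminus D_+$. If some entrance measure charges $D_+\cap D_-$, then both summands are multiples of its restriction to that set. ∎

## 4. Coming down from infinity

We use the following form of the Hille–Yosida theorem [9, Chapters 1 and 4]. A Markov resolvent $(V_\lambda)$ on $C(\overline E)$ with $\lambda V_\lambda f\to f$ pointwise as $\lambda\to\infty$ is the resolvent of a Feller process. Pointwise convergence suffices because it makes the range weakly dense, and hence dense.

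### 4.1. Sufficient conditions

The next lemma needs neither (M) nor (L).

**Lemma 4.1.** *Suppose that $X$ does not explode and satisfies (E1) and (E2). Then $(\mathbb P_x)_{x\in E}$ is tight, and every limit point as $x\to\infty$ is an entrance measure.*

*Proof.* Let $d$ be a metric for the compact space $\overline E$. Using (E2) for large $y$ and (R) for bounded $y$, we obtain
$$\lim_{t\downarrow0}\,\sup_{y\in E}\mathbb P_y\Big(\sup_{s\le t}d(X_s,y)>\varepsilon\Big)=0 .$$
With the strong Markov property, this verifies Aldous's tightness criterion [1].

Let $\mathbb P_{x_k}\Rightarrow P$ with $x_k\to\infty$, so that $P(X_0=\infty)=1$. For $f_a(x)=1\wedge(x-a)^+$ and every $b$,
$$\int_0^\infty e^{-t}P(X_t=\infty)\,dt\le\lim_kU_1f_a(x_k)\le\limsup_{x\to\infty}\mathbb E_x[1-e^{-T_b}]+\sup_{y\le b}U_1f_a(y).$$
The last term vanishes as $a\to\infty$ by Dini's theorem. The other then vanishes as $b\to\infty$ by (E1). So the set $\mathcal T$ of times $t>0$ with $P(X_{t-}=X_t\in E)=1$ is dense.

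Let $t\in\mathcal T$ and $f\in C(\overline E)$. Let $F$ be a continuous function of the positions at finitely many times in $\mathcal T\cap(0,t]$. The identity
$$\mathbb E_{x_k}\Big[F\int_0^\infty e^{-\lambda s}f(X_{t+s})\,ds\Big]=\mathbb E_{x_k}\big[F\,U_\lambda f(X_t)\big]$$
passes to the limit, because both functionals are bounded and $P$-almost surely continuous. Laplace inversion gives the Markov property of Definition 2.1 at the times in $\mathcal T$. It extends to all $t>0$ by conditioning at an earlier time in $\mathcal T$. ∎

*Proof of Theorem 2.3, sufficiency.* By Lemma 4.1 and Theorem 2.2, $\mathbb P_x$ converges to the unique entrance measure $\overline{\mathbb P}_\infty$ of mass one. Adding it to $(\mathbb P_x)_{x\in E}$ gives a right-continuous Markov family on $\overline E$. Its resolvent preserves $C(\overline E)$, by (R) and the convergence. Hence the family is Feller. ∎

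### 4.2. Necessary conditions

*Proof of Theorem 2.3, necessity.* The law of a Feller process is weakly continuous in the starting point [9, Theorem 4.2.5], so $\mathbb P_x\Rightarrow\overline{\mathbb P}_\infty$. The portmanteau theorem gives
$$\liminf_{x\to\infty}\mathbb P_x(T_b\le t)\ge\overline{\mathbb P}_\infty\Big(\inf_{s<t}X_s<b\Big),\qquad
\limsup_{x\to\infty}\mathbb P_x(T_b\le t)\le\overline{\mathbb P}_\infty\Big(\inf_{s\le2t}X_s\le b\Big).$$
The first bound tends to $1$ as $b\to\infty$. The second tends to $0$ as $t\downarrow0$, by right-continuity. ∎

## 5. Extensions at infinity

### 5.1. Necessary conditions

We recall Itô's description of a Feller extension at the point $\infty$, see [15], [4, Chapter III] and [26]. There are $p\ge0$ and an excursion measure $\overline{\mathbf n}$ with $\overline{\mathbf n}[1-e^{-\zeta}]<\infty$ such that the resolvent at $\infty$ is
$$\frac{p\,f(\infty)+\overline{\mathbf n}\big[\int_0^\zeta e^{-\lambda t}f(X_t)\,dt\big]}{\lambda p+\overline{\mathbf n}[1-e^{-\lambda\zeta}]}.\tag{5.1}$$
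The measure $\overline{\mathbf n}$ is Markov with the laws $\mathbb P_x$ at all positive times, and also at time $0$ on $\{X_0\in E\}$. If $\infty$ is irregular for itself, one takes $p=0$ and the law up to the first return.

*Proof of Theorem 2.5, parts 1 and 3.* On $\{X_0\in E\}$ the measure $\overline{\mathbf n}$ has the form $\int j(dx)\,\mathbb P_x$. On $\{X_0=\infty\}$ it is zero or an entrance measure, so it equals $c\,\mathbf n$ by Theorem 2.2. Now (5.1) and the strong Markov property at $\zeta$ give (2.2).

The resolvent determines $\pi_1$ up to a factor. In turn $\pi_1$ determines $p=\pi_1(\{\infty\})$ and, as in Section 3.1, the measure $\overline{\mathbf n}$. This determines $c$ and $j$.

For part 3, choose $x_k\to\infty$ with $U_11(x_k)$ bounded away from $0$. For $f\in C(\overline E)$,
$$U_1f(x_k)-U_11(x_k)\,\overline U_1f(\infty)=\overline U_1f(x_k)-\overline U_1f(\infty)\to0 .$$
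So $\overline U_1$, and with it the generator, is determined by $X$. ∎

### 5.2. Sufficient conditions

*Proof of Theorem 2.5, part 2.* Write $\phi_\lambda=1-\lambda U_\lambda1$ and $N_\lambda(f)=\pi_\lambda(f)/(\lambda\pi_\lambda(1))$. The operators (2.2) are positive and satisfy $\lambda\overline U_\lambda1=1$. They preserve $C(\overline E)$, because $U_\lambda1(x)\to0$.

The measures $\pi_\lambda$ satisfy (3.1). It follows that
$$(\lambda'-\lambda)\pi_\lambda(\phi_{\lambda'})=\lambda'\pi_{\lambda'}(1)-\lambda\pi_\lambda(1),\qquad\text{and so}\qquad(\lambda'-\lambda)N_\lambda(\overline U_{\lambda'}f)=N_\lambda(f)-N_{\lambda'}(f).$$
Together with $\phi_\lambda-\phi_{\lambda'}=(\lambda'-\lambda)U_\lambda\phi_{\lambda'}$, this gives the resolvent equation for $\overline U_\lambda$.

On $E$ we have $\lambda\overline U_\lambda f\to f$ by right-continuity. To treat the point $\infty$, put $\overline{\mathbf n}=c\,\mathbf n+\int j(dx)\mathbb P_x$. The measure $\mathbf n$ is infinite, since otherwise dominated convergence would give
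$$\mathbf n[1-e^{-\zeta}]=\lim_{t\downarrow0}e^{-t}\,\mathbf n[U_11(X_t);t<\zeta]=0 .$$
So if $p>0$, $c>0$ or $j(E)=\infty$, then $\lambda\pi_\lambda(1)=\lambda p+\overline{\mathbf n}[1-e^{-\lambda\zeta}]\to\infty$. On the other hand, the strong Markov property gives
$$\lambda\pi_\lambda([0,b])\le\overline{\mathbf n}(T_b<\infty)\le\frac{\overline{\mathbf n}[1-e^{-\zeta}]}{\min_{y\le b}U_11(y)}<\infty .$$
Hence $\lambda\overline U_\lambda f(\infty)\to f(\infty)$, and $\overline U_\lambda$ is the resolvent of a Feller process $\overline X$. In the remaining case the limit is $j(f)/j(E)$, which is incompatible with right-continuity at $\infty$.

It remains to check that $\overline X$ extends $X$. Let $X'$ follow $X$ until $\zeta$ and then an independent copy of $\overline X$ started at $\infty$. By (2.2), both on $\{t<\zeta\}$ and on its complement,
$$\mathbb E\Big[\int_0^\infty e^{-\lambda s}f(X'_{t+s})\,ds\,\Big|\,X'_r,\ r\le t\Big]=\overline U_\lambda f(X'_t).$$
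By Laplace inversion, $X'$ is Markov with the semigroup of $\overline X$. So the two processes have the same law. ∎

## 6. Scale function and speed measure

Throughout this section we assume (L). Write $\mathrm P_x$ for the law of $Y$. Let $\sigma_y$, $\tau_y$ and $H_y$ be its entrance times into $[y,\infty)$, $(-\infty,y]$ and $\{y\}$, and put $\tau=\tau_0$.

Let $\ell^y$ be half the semimartingale local time of $Y$ at $y$, so that $\int_0^tF(Y_s)\,ds=\int F(y)\ell_t^y\,dy$. We use the Meyer–Itô formula [24, Section IV.7]. It extends Itô's formula to differences of convex functions, with an atom $a\delta_y$ of $f''$ contributing $a\ell^y$. Put
$$g(x,y)=\mathrm E_x[\ell^y_\tau],\qquad q(y)=\mathrm P_y(\tau<\infty),\qquad r(y)=\mathrm P_y(\tau<\sigma_{y+1}).$$
The left side of (2.3) equals $g(x,y)\,dy/R(y)$, and $S(y)=1/\mathrm P_1(\sigma_y<\tau)$.

### 6.1. Preliminaries: hitting points and overshoots

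**Lemma 6.1.** *There are $\delta\in(0,\frac12]$ and $\kappa,c,C_\lambda>0$, depending only on $\|\mu\|_\infty$ and $\Pi$ (and on $\lambda$ in the case of $C_\lambda$), with the following properties. Put $\eta=\delta/4$.*

1. *Let $D$ be the exit time from $(y-\delta,y+\delta)$. Then $\mathrm E_x[H_y\wedge D]\le|x-y|$, $\ \mathrm P_x(D<H_y)\le2|x-y|/\delta$ and $\mathrm E_y[\ell_D^y]\ge\delta/4$.*
2. *From $x$, the probability of hitting $y$ before leaving $(x\wedge y-\frac12,\,x\vee y+\frac12)$ is at least $ce^{-\kappa|x-y|}$.*
3. *Let $T$ be the exit time from an open interval that contains $x$ and has a finite endpoint $y$. Let $\Gamma$ be the event of exit on the side of $y$. Then, for $\lambda\ge0$,*
$$\mathrm E_x\big[e^{\lambda|Y_T-y|};\Gamma\big]\le C_\lambda\,\mathrm P_x\big(\Gamma,\ |Y_T-y|\le\eta\big).$$
*If the interval has finite length $l$, then $\mathrm E_x[T]\le e^{\kappa(l+\eta)}$.*

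*Proof.* The function $\epsilon(d)=1+\|\mu\|_\infty+2\int(z-d)^+\,\Pi(dz)$ is integrable at $0$. Fix $\delta\le\frac12$ with $\int_0^\delta\epsilon\le\frac12$.

We begin with part 3. By symmetry, let the interval be $(a,y)$. By monotone convergence we may take $a$ finite. Put $\psi(z)=e^{\kappa(z-y)}\mathbf 1\{z\le y+\eta\}$. On $(-\infty,y)$, jumps of size at most $\eta$ contribute non-negatively to $L\psi$, by convexity. Hence, for $\kappa$ large,
$$L\psi\ge\Big(\kappa^2-\kappa\|\mu\|_\infty-\int_{(\eta,\infty)}(1+\kappa z)\,\Pi(dz)\Big)\psi\ge\psi\quad\text{on }(-\infty,y).$$
Dynkin's formula gives the bound on $\mathrm E_x[T]$, and then
$$\psi(x)-\psi(a)+\mathrm E_x\int_0^T\psi(Y_s)\,ds\le e^{\kappa\eta}\,\mathrm P_x(Y_T\in[y,y+\eta]).\tag{6.1}$$
From a point $w<y$, the jumps that land above $y+\eta$ satisfy
$$\int_{z>y+\eta-w}e^{\lambda z}\,\nu(w,dz)\le\psi(w)\int_{(\eta,\infty)}e^{(\lambda+\kappa)z}\,\Pi(dz).$$
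The compensation formula and (6.1) now prove part 3.

For part 1, define a concave function $k$ by $k(0)=0$ and $k'(d)=1-\int_0^{d\wedge\delta}\epsilon$. Then $\frac12\le k'\le1$. Put $F(x)=k(|x-y|)$ and $d=|x-y|$. For $d>0$, the expression $F(x+z)-F(x)-zF'(x)$ is non-positive if the jump does not pass $y$, and is at most $2(|z|-d)$ if it does. So $LF\le-1$ for $0<d<\delta$. Since $F''$ has the atom $2\delta_y$, the process
$$F(Y_{t\wedge D})+(t\wedge D)-2\ell^y_{t\wedge D}$$
is a supermartingale. As $F(Y_D)\ge\delta/2$, stopping at $H_y\wedge D$ and at $D$ gives part 1.

For part 2 with $x<y$, apply (6.1) with $a=x-\frac12$. From a point of $[y,y+\eta]$, part 1 gives $H_y\le D$ with probability at least $\frac12$. The case $x>y$ is symmetric. ∎

The characteristics of $Y$ are bounded and $R$ is locally bounded, which gives the second half of (R). By part 1, the time that $X$ needs to go from $x$ to $y\ge0$ tends to $0$ in probability as $x\to y$. The strong Markov property then shows that $U_\lambda f$ is continuous for bounded $f$, and that $q$ is continuous. So (R) holds.

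By part 2, $q$ is bounded away from $0$ on bounded sets. Since $q(Y_{t\wedge\tau})\to\mathbf 1\{\tau<\infty\}$, it follows that $Y_t\to\infty$ on $\{\tau=\infty\}$.

### 6.2. The Green function

Part 3 of Lemma 6.1 will be used in the following form. Suppose that $v\ge0$ satisfies $v(z)\lesssim e^{\kappa|z-y|}v(y)$ for all $z$ beyond the endpoint $y$, and $v(z)\gtrsim v(y)$ for those $z$ within $\eta$ of $y$. Then
$$\mathrm E_x[v(Y_T);\Gamma]\asymp v(y)\,\mathrm P_x(\Gamma).\tag{6.2}$$

**Proposition 6.2.** *For $x,y\ge1$,*
$$\mathrm P_x(H_y<\tau)\asymp\frac{S(x)}{S(y)}\quad(x\le y),\qquad \mathrm P_x(H_y<\tau)\asymp\mathrm P_x(\tau_y<\infty)\asymp\frac{q(x)}{q(y)}\quad(x\ge y),\tag{6.3}$$
$$q(y)\asymp1-\frac{S(y)}{S(\infty)},\qquad r(y)\asymp\frac{\Delta S(y)}{S(y)},\qquad g(y,y)\asymp\frac{q(y)}{r(y)}.\tag{6.4}$$
*Moreover $S(y+1)\asymp S(y)$ and $q(y+1)\asymp q(y)$.*

Since $g(x,y)=\mathrm P_x(H_y<\tau)\,g(y,y)$, this proves (2.3).

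*Proof.* By parts 1 and 3 of Lemma 6.1, $\mathrm P_x(H_y<\tau)$ is comparable to $\mathrm P_x(\sigma_y<\tau)$ for $x\le y$, and to $\mathrm P_x(\tau_y<\infty)$ for $x\ge y$.

By part 2 and the strong Markov property, the functions $z\mapsto\mathrm P_z(\sigma_y<\tau)$ and $q$ satisfy the hypotheses of (6.2) at every level in $[1,\infty)$. Applying (6.2) at $\sigma_x$ and at $\tau_y$ respectively gives
$$\frac1{S(y)}\asymp\frac{\mathrm P_x(\sigma_y<\tau)}{S(x)}\quad(x\le y),\qquad q(x)\asymp q(y)\,\mathrm P_x(\tau_y<\infty)\quad(x\ge y).$$
This proves (6.3) and, with part 2 of Lemma 6.1, the last assertion. Since $1/S(\infty)=\mathrm P_1(\tau=\infty)$, we also obtain
$$1-\frac{S(y)}{S(\infty)}=\mathrm P_1(\tau<\infty\mid\sigma_y<\tau)\asymp q(y).$$

Next let $v(z)=\mathrm P_z(\tau<\sigma_{y+1})$. For $z\le y$, part 2 of Lemma 6.1 gives $v(z)\lesssim e^{\kappa(y-z)}r(y)$. Stopping at $\tau_y$ and using part 3 then gives $v(z)\lesssim r(y)$ for $z\ge y$. Part 1 gives $v\ge r(y)/2$ on $[y,y+\eta]$. By (6.2),
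$$1-\frac{S(y)}{S(y+1)}=\mathrm E_1[v(Y_{\sigma_y})\mid\sigma_y<\tau]\asymp r(y),$$
which is the second estimate in (6.4).

For the third, cut the path started at $y$ into rounds. A round runs until $\sigma_{y+1}$ and then until the next visit to $y$, and the sequence of rounds stops at $\tau$. Let $V$ be the mean number of rounds begun. Let $l$ be the mean local time at $y$ in one round, and $\varrho$ the probability that a round ends at $\tau$. Since $\varrho\ge r(y)>0$, $V$ is finite. By regeneration,
$$g(y,y)=Vl,\qquad q(y)=V\varrho .$$
It remains to show that $l\asymp1$ and $\varrho\lesssim r(y)$.

Part 1 of Lemma 6.1 gives $l\ge\delta/4$. For the exit time $T$ from $(y-1,y+1)$, Tanaka's formula gives
$$2\,\mathrm E_y[\ell^y_T]\le\mathrm E_y|Y_T-y|+\|\mu\|_\infty\mathrm E_y[T]\lesssim1 .$$
This exit is upwards with probability bounded below, and then no more local time is collected in the round. Summing a geometric series gives $l\lesssim1$.

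Finally, $\varrho\le r(y)+\beta$, where $\beta=\sup_{z\ge y}\mathrm P_z(\tau<H_y)$. For $z\le y$,
$$\mathrm P_z(\tau<H_y)\le v(z)+\beta\,\mathrm P_z(\sigma_{y+1}<H_y),$$
and the last probability is at most $\frac12$ when $z\ge y-\eta$. Start above $y$ and apply this bound at $\tau_y$. Part 3 of Lemma 6.1 gives $\beta\le Cr(y)+(1-\frac1{2C_0})\beta$. Hence $\beta\lesssim r(y)$. ∎

### 6.3. The classification

Let $X^q$ be the process with laws $\mathbb P_x^q=\mathbb P_x(\,\cdot\mid T_0<\infty)$. It does not explode. Its resolvent is $U_\lambda(qf)/q$, and it satisfies (R). For paths of $X$ we again write $H_y$ for the hitting time of $y$. By (6.3),
$$\mathbb P^q_x(H_y<\infty)\ge c>0\qquad\text{for }x\ge y\ge1.\tag{6.5}$$

If $\mathbf n$ is an entrance measure for $X$, then $\mathbf n^q=\mathbf n(\,\cdot\,;T_0<\infty)$ is a finite entrance measure for $X^q$. It determines $\mathbf n$, because on the history up to time $t$
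$$\mathbf 1\{t<\zeta\}\,d\mathbf n=q(X_t)^{-1}\,d\mathbf n^q .\tag{6.6}$$

*Proof of Theorem 2.2 under (L).* It suffices to treat $X^q$. Let $\mathbf m$ be an entrance measure for $X^q$, and define $u$ and $u_0$ for this process as in Section 3.1. Suppose that $\Lambda=\{u_0<u_-\}$ has positive measure. By (6.5), applied at time $t\downarrow0$, we have $\mathbf m(\Lambda,H_y<\infty)\ge c\,\mathbf m(\Lambda)$ for all $y\ge1$.

Each path is absorbed at $0$, so it is bounded after any positive time. On $\Lambda$ there is therefore a random level above which every value $z$ of the path has $u(z)<u_-$. For large $y$ this level lies below $y$, except on a set of measure less than $c\,\mathbf m(\Lambda)$. Hence $u(y)<u_-$ for all large $y$.

In the same way, $\mathbf m(u_0>u_+)>0$ implies that $u(y)>u_+$ for all large $y$. So $u_0$ is constant. ∎

*Proof of Theorem 2.6.* For $x\ge1$, (2.3) and Proposition 6.2 give
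$$U_11(x)\le\mathbb P_x(T_1<\infty)+\mathbb E_x[T_1\wedge\zeta]\lesssim q(x)+\int_1^\infty S(x\wedge y)\,q(x\vee y)\,m(dy).\tag{6.7}$$

*Step 1: $\Sigma<\infty$ implies explosion.* Here $S(\infty)<\infty$, $q(x)\to0$ and $\int q\,dm<\infty$. Dominated convergence in (6.7) gives $U_11(x)\to0$. By (2.3), the time spent in $[1,\infty)$ is finite. So $X$ explodes almost surely on $\{T_0=\infty\}$, an event of positive probability.

*Step 2: $\Sigma=\infty$ excludes explosion.* If $S(\infty)=\infty$, then $q(1)=1$. Hence $q\equiv1$ by part 2 of Lemma 6.1, and there is no explosion.

Now let $S(\infty)<\infty$, so that $\int_1^\infty g(y,y)\,dy/R(y)=\infty$. We argue as in Jeulin's lemma [16]. The Markov property gives $\mathrm E_y[(\ell_\tau^y)^2]=2g(y,y)^2$. By the Paley–Zygmund inequality and (6.3), the event $G_y=\{\ell^y_\tau\ge g(y,y)/2\}$ satisfies $\mathrm P_z(G_y)\ge c'>0$ for all $1\le z\le y$.

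Suppose that $G=\{\tau=\infty,\ \int_0^\infty ds/R(Y_s)\le M\}$ has positive $\mathrm P_x$-probability. With $(\mathcal F_t)$ the filtration of $Y$,
$$\mathrm P_x(G\cap G_y)\ge c'\,\mathrm P_x(G,\ 1\le Y_t\le y)-\mathrm E_x\big|\mathbf 1_G-\mathrm P_x(G\mid\mathcal F_t)\big| .$$
Choose first $t$ and then $y_0$ large. The right side is then at least $c'\mathrm P_x(G)/2$ for all $y\ge y_0$. This gives the contradiction
$$M\ge\int_{y_0}^\infty\mathrm E_x[\ell_\tau^y;G]\,\frac{dy}{R(y)}=\infty .$$

*Step 3: $N<\infty$ gives an entrance measure.* For $x\ge b\ge1$, (2.3) gives
$$\mathbb E_x^q[T_b]\le\frac1{q(x)}\int_b^\infty g(x,y)\,q(y)\,\frac{dy}{R(y)}\lesssim\int_b^\infty S\,dm .$$
So $X^q$ satisfies (E1). For $x>b'>b+1$, part 3 of Lemma 6.1 with $\lambda=\kappa+1$ and (6.3) give
$$\mathbb P_x^q(X_{T_{b'}}\le b+1)\lesssim e^{-(b'-b)} .$$
Choose $b'$ large and apply (R) on $[b+1,b']$. This proves (E2) for $X^q$.

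By Lemma 4.1 and the uniqueness just proved, $\mathbb P_x^q$ converges to an entrance measure $\mathbf n^q$ for $X^q$. For each $t>0$, define a measure on $\{\zeta>t\}$ by using (6.6) up to time $t$ and $\mathbb P_{X_t}$ afterwards. These measures are consistent, and increase as $t\downarrow0$ to a measure $\mathbf n$. By weak convergence and (6.7),
$$\mathbf n[1-e^{-\zeta}]=\int_0^\infty e^{-t}\,\mathbf n^q[1/q(X_t)]\,dt\le\liminf_{x\to\infty}\frac{U_11(x)}{q(x)}\lesssim1+N .$$
So $\mathbf n$ is an entrance measure with $\mathbf n(\,\cdot\,;T_0<\infty)=\mathbf n^q$. This also proves the convergence statement.

If in addition $\Sigma=\infty$, then $S(\infty)=\infty$, since $\Sigma\le S(\infty)N$. Thus $X^q=X$, and $X$ comes down from infinity by Theorem 2.3.

*Step 4: an entrance measure forces $N<\infty$.* Normalise $\mathbf n$ so that $\mathbf n(T_0<\infty)=1$. The Markov property at time $t\downarrow0$ and (6.3) give
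$$\mathbf n(H_y<\infty)\asymp1/q(y),\qquad y\ge1.\tag{6.8}$$
The case $S(\infty)<\infty$, $\Sigma=\infty$ cannot occur. There $\mathbf n$ would be finite by Step 2, while $q(y)\to0$ in (6.8). In all other cases $W=T_0\wedge\zeta$ is finite almost everywhere, by Steps 1 and 2. Hence $\mathbf n(W>t)\to0$ as $t\to\infty$.

By (6.8), $\mathbf n(W>t)\gtrsim\mathbb P_y(W>t)$ uniformly in $y\ge1$. The exit time from $(0,1)$ has bounded mean. So $\sup_y\mathbb P_y(W>t)\le\frac12$ for some $t$, and the Markov property gives $\sup_y\mathbb E_y[W]<\infty$. Therefore
$$\mathbf n[W]\le\mathbf n[\zeta\wedge1]+\mathbf n(\zeta>1)\sup_y\mathbb E_y[W]<\infty .$$
On the other hand, (6.8) and (2.3) give
$$\mathbf n[W]\ge\sum_{k\ge1}\mathbf n(H_k<\infty)\int_k^{k+1}g(k,y)\,\frac{dy}{R(y)}\gtrsim N .\qquad∎$$

### 6.4. Explicit tests

*Proof of Theorem 2.7.* We have
$$\frac{L\varphi(x)}{\varphi'(x)}=\vartheta(x)+\mu(x)+\int\nu(x,dz)\int_0^z\Big(e^{\int_x^{x+t}\vartheta}-1\Big)dt .\tag{6.9}$$
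The last term is non-decreasing in the function $\vartheta$, for both signs of $z$.

Suppose first that the bounded function $\epsilon=\mathbf 1_{(0,\infty)}|L\varphi|/\varphi'$ is integrable. Define $\varphi_\pm$, up to additive constants, by replacing $\vartheta$ with $\vartheta\pm\epsilon$. Then $\varphi_\pm'\asymp\varphi'$. By the monotonicity of (6.9), $L\varphi_+\ge0\ge L\varphi_-$ on $(0,\infty)$.

Let $T$ be the exit time from $(0,y)$. Take $\varphi_+(0)=0$. By part 3 of Lemma 6.1 we can take $\varphi_-(0)>0$ so large that $\mathrm E_x[\varphi_-(Y_T);Y_T\le0]\ge0$ for all $0<x<y$. The same lemma controls the overshoot at $y$. Optional stopping gives
$$\frac{\varphi_+(x)}{\varphi_+(y)+C\varphi_+'(y)}\le\mathrm P_x(\sigma_y<\tau)\le\frac{\varphi_-(x)}{\varphi_-(y)} .$$
Since $\vartheta$ is bounded, $\varphi'\lesssim\varphi$ on $[1,\infty)$. Taking $x=1$ yields $S\asymp\varphi$. Replacing $(x,y)$ by $(y,y+1)$ yields $r\asymp\varphi'/\varphi$. So $\Delta S\asymp\varphi'$ by (6.4).

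If $S(\infty)<\infty$, then $\int_y^\infty\Delta S$ lies between $S(\infty)-S(y+1)$ and $S(\infty)-S(y)$. These are comparable by Proposition 6.2. Hence $S(\infty)-S(y)\asymp\varphi(\infty)-\varphi(y)$, and both equivalences follow.

Now consider $\theta$. The number $\theta(x)$ is the unique zero of the continuous, strictly decreasing function
$$\theta\mapsto-\theta+\mu(x)+\int\nu(x,dz)\int_0^z(e^{-\theta t}-1)\,dt .$$
In particular $\theta$ is measurable and $|\theta|\le|\mu|$. Let $\theta$ have bounded variation on $[x_0,\infty)$. Take $\vartheta=-\theta$ there and $\vartheta$ constant to the left of $x_0$. This modification changes $\varphi'$ on $[0,\infty)$ only by bounded factors.

For $x\ge x_0$, subtract the equation for $\theta(x)$ from (6.9) and use the tail bound on $\nu$. This gives
$$\frac{|L\varphi(x)|}{\varphi'(x)}\le\int_0^\infty z^2e^{\|\mu\|_\infty z}\operatorname{Var}\big(\vartheta;[x-z,x+z]\big)\,\Pi(dz).$$
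The integral of the right side over $x$ is at most $2\operatorname{Var}(\vartheta)\int z^3e^{\|\mu\|_\infty z}\,\Pi(dz)<\infty$. So the first case applies. ∎
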